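\documentclass{amsart}

\usepackage{amsthm,amssymb,amsmath,array,booktabs,cite}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\lc}{lc}

\allowdisplaybreaks

\begin{document}

\title[Operator identities by elimination]
{A short proof of the Bremner--Elgendy classification of operator identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bremner and Elgendy classified the operator identities of degree 2 and
multiplicity 1 or 2 on associative algebras by the rank of their matrices of
consequences. Their proof rests on machine computation of Gr\"obner bases for
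determinantal ideals. We give a short proof which needs neither a computer nor
a matrix. An identity becomes a form in three commuting variables, a linear
dependence among its consequences becomes one polynomial equation, and we solve
this equation by eliminating one variable from each side. The same equation
also gives the classification in every multiplicity $q \ge 3$, extending a
computation of Bremner for $q = 3$.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}


\section{Introduction}

\subsection{Rota's problem}

Rota \cite{Rota1995} asked which algebraic identities a linear operator on an
associative algebra can satisfy. For an early attack on this question, see
Freeman \cite{Freeman1972}; for an approach through rewriting systems, see Guo,
Sit \& Zhang \cite{GSZ} and Gao \& Guo \cite{GaoGuo}.

Bremner \& Elgendy \cite{BE} proposed to single out the identities whose
consequences span a space of unusually small dimension, and found all of them in
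degree 2 and multiplicities 1 and 2. In multiplicity 2 they reduce a
$20 \times 50$ polynomial matrix to partial Smith form and study determinantal
ideals with Maple; the largest ideal comes from 46376 minors and has a Gr\"obner
basis of 93 polynomials. Bremner \cite{B3} treated multiplicity 3 in the same
way. Wang, Zhu \& Gao \cite{WZG}, taking the lists of \cite{BE} as given,
studied their Gr\"obner--Shirshov property. We know of no earlier proof of the
classification other than the original one.

\subsection{Basic definitions}

The base field $\FF$ has characteristic 0. We follow the terminology of
\cite{BE}, writing $B$ for the associative product and $L$ for the operator.
Take a product of $p$ distinct arguments in a fixed order and insert $L(\;)$ a
total of $q$ times. The result is an \emph{operator monomial} of \emph{degree}
$p$ and \emph{multiplicity} $q$; for instance, $L(L(X)Y)Z$ has degree 3 and
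multiplicity 2. These monomials form a basis of a vector space
$\mathcal{O}(p,q)$. Its nonzero elements are the \emph{operator identities},
which we consider up to nonzero scalar multiples.

\subsection{Results of this paper}

We prove both main results of \cite{BE}, namely its Theorems 5.1 and 6.12, which
appear below as Theorems \ref{thm1} and \ref{thm2}. We write an identity as a
form $P(t,x,y)$. Its consequences are then the products of four substitution
instances of $P$ with five variables each. In multiplicity 2 the dependences
among them are all found from one elementary fact, Lemma \ref{elim}. The only
background we use is unique factorization of polynomials.

The last section is not needed for these proofs. It settles all multiplicities
$q \ge 3$; the case $q = 3$ is \cite[Theorem 4.1]{B3}, and the others appear to
be new.

The encoding of bilinear operator expressions by polynomials in three variables
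is known: Bogoyavlenskij \cite{Bog} used it for the Nijenhuis and Haantjes
tensors; see also Kosmann-Schwarzbach \cite[\S4.6]{KS}. Lemma \ref{elim} is a
variant of the classical resultant of a linear and a quadratic polynomial. Our
contribution is to extend the encoding to three arguments and to apply it to the
rank problem.


\section{Commuting variables and operator monomials}

\begin{definition}
The \emph{symbol} of the operator monomial $L^i\big(L^j(X)L^k(Y)\big)$ is
$t^i x^j y^k$. By linearity, this identifies $\mathcal{O}(2,q)$ with the space
of forms $P(t,x,y)$ of degree $q$.
\end{definition}

\begin{example}
The derivation, Rota--Baxter and Nijenhuis identities have the symbols $t-x-y$,
$\;tx+ty-xy$ and $(t-x)(t-y)$.
\end{example}

In a monomial of degree 3, each occurrence of $L$ encloses a block of
consecutive arguments. We assign a variable to each block,
\[
\begin{array}{cccccc}
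XYZ & X & Y & Z & XY & YZ \\ \midrule
t & x & y & z & u & v
\end{array}
\]
and define the symbol of the monomial to be the product of these variables over
all occurrences of $L$. Thus $L(L(X)Y)L^2(Z)$ has the symbol $uxz^2$. We put
$S = \FF[t,x,y,z]$, and write $S_1$ for the 4-dimensional space of linear forms
in $S$.

\begin{lemma}
\label{symbols}
The symbol identifies $\mathcal{O}(3,q)$ with the space of forms of degree $q$
in $S[u] + S[v] \subset S[u,v]$.
\end{lemma}

\begin{proof}
By associativity, an operator monomial is determined by the number of operators
on each block. Two pairs of parentheses are nested or disjoint, so the blocks
$XY$ and $YZ$ cannot both occur. There is no other restriction.
\end{proof}


\section{Partial compositions as substitutions}

\begin{definition}
Let $R \in \mathcal{O}(2,q)$. Its \emph{partial compositions with $B$} are
\[
R(XY,Z), \qquad R(X,Y)Z, \qquad R(X,YZ), \qquad XR(Y,Z).
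\]
A \emph{partial composition with $L$} applies $L$ either to one argument or to
the whole expression. The \emph{consequences} of $R$ are the elements of
$\mathcal{O}(3,q{+}1)$ obtained by one partial composition of each kind, in
either order. Their coefficient vectors are the rows of the \emph{matrix of
consequences} $M(R)$.
\end{definition}

If $R$ has the symbol $P$, then its four partial compositions with $B$ have the
symbols
\[
U_1 = P(t,u,z), \qquad U_2 = P(u,x,y), \qquad
V_1 = P(t,x,v), \qquad V_2 = P(v,y,z).
\]

\begin{lemma}
\label{consequences}
The symbols of the consequences of $R$ are the ten products of $U_1, U_2$ with
$t,x,y,z,u$ and the ten products of $V_1, V_2$ with $t,x,y,z,v$.
\end{lemma}

\begin{proof}
Composing with $L$ after $B$ multiplies $U_i$ or $V_i$ by $t$, $x$, $y$ or $z$.
Composing with $L$ before $B$ replaces $P$ by $tP$, $xP$ or $yP$, and so
multiplies $U_i$ or $V_i$ by one of its own three variables. This adds exactly
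$uU_1$, $uU_2$, $vV_1$, $vV_2$.
\end{proof}


\section{The rank problem in terms of elimination}

\begin{definition}
A \emph{relation} for $P$ is a quadruple of linear forms $\alpha,\beta \in S[u]$
and $\gamma,\delta \in S[v]$ such that
\begin{equation}
\label{rel}
\alpha\, U_1 + \beta\, U_2 \;=\; \gamma\, V_1 + \delta\, V_2 .
\end{equation}
The dimension of the space of relations is the \emph{nullity} $\nu$ of $P$.
\end{definition}

Lemmas \ref{symbols} and \ref{consequences} immediately give:

\begin{corollary}
\label{rank}
The matrix $M(R)$ has rank $20 - \nu$.
\end{corollary}

The left side of \eqref{rel} is free of $v$ and the right side is free of $u$.
Their common value, which we always call $H$, therefore lies in $S$. So we may
eliminate $u$ on the left, eliminate $v$ on the right, and compare the results.

\begin{example}
For the Rota--Baxter symbol $P = tx+ty-xy$ we have
\[
(x+y)U_1 - (t-z)U_2 = t(xy+xz+yz) - xyz = (y+z)V_1 - (t-x)V_2 .
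\]
\end{example}

\begin{remark}
\label{opposite}
The \emph{opposite} of $P(t,x,y)$ is $P(t,y,x)$. Passing to the opposite, and
exchanging $x \leftrightarrow z$ and $u \leftrightarrow v$, interchanges the two
sides of \eqref{rel}. Hence opposite symbols have the same nullity, and each
statement about the left side yields one about the right side.
\end{remark}

We write $\lc(G) \in S$ for the leading coefficient of a nonzero $G \in S[u]$ as
a polynomial in $u$. The next lemma applies equally with $v$ in place of $u$.

\begin{lemma}
\label{elim}
Let $F = Ku + N$ and $G = G(u) = gu^2 + G_1u + G_0$ be nonzero quadratic forms
in $S[u]$. Assume that $G$ involves $u$, and that $\lc(F)$ and $\lc(G)$ are
coprime. Consider the pairs of linear forms $\xi,\eta \in S[u]$ for which
$H = \xi G + \eta F$ lies in $S$.
\begin{enumerate}
\item[(i)]
If $K = 0$, these are the pairs with $\xi = 0$ and $\eta \in S_1$, and
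$H = \eta N$.
\item[(ii)]
If $K \ne 0$, a nonzero pair exists if and only if $K$ divides $gN$. It is then
unique up to a scalar, and can be scaled so that $H = K\,G(-N/K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\xi \ne 0$ then $\xi G$ involves $u$, so its leading term cancels that of
$\eta F$. By coprimality, $\lc(F)$ divides $\lc(\xi)$. For $K = 0$ this is
impossible because $\lc(F) = N$ has degree greater than 1, and (i) follows.

For $K \ne 0$ a nonzero pair must have $\xi \ne 0$, so we can scale it to make
$\xi = K$. Put $w = -N/K$, so that $F = K(u-w)$. Substituting $u = w$ gives
$H = K\,G(w)$, and then the equation $H = KG + \eta F$ is equivalent to
\[
\eta = -\frac{G(u)-G(w)}{u-w} = -gu - gw - G_1 .
\]
This is a linear form exactly when $K$ divides $gN$.
\end{proof}


\section{Degree 2, multiplicity 1}

In this section $P = at + bx + cy$.

\subsection{Case 1: $P$ is not a multiple of $x$ or of $y$}

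The linear forms
\begin{align*}
N &= aU_1 - bU_2 = a^2t - b^2x - bcy + acz, \\
N' &= aV_1 - cV_2 = a^2t + abx - bcy - c^2z
\end{align*}
are nonzero. Let $G$ be one of $U_1,U_2$ which involves $u$. An invertible
change of $(\alpha,\beta)$ turns the left side of \eqref{rel} into
$\xi G + \eta N$. Write $\eta = \eta_0 + \kappa G$ with $\eta_0 \in S_1$ and
$\kappa \in \FF$. The left side lies in $S$ exactly when $\xi = -\kappa N$, and
then $H = \eta_0 N$. Thus it takes every value in $S_1N$, with one free
parameter $\kappa$ to spare. The same holds on the right, so
\[
\nu = 2 + \dim\,( S_1N \cap S_1N' ).
\]
If $N$ and $N'$ are proportional then $\nu = 6$. Otherwise the intersection is
spanned by $NN'$ and $\nu = 3$. For $a = 0$ they are not proportional, since
only $N$ involves $x$. For $a = 1$ they are proportional exactly when
$b, c \in \{0,-1\}$.

\subsection{Case 2: $P = x$ or $P = y$}

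By Remark \ref{opposite} we may take $P = y$. The distinct consequences are then
14 monomials: $z$ times $t,x,y,z,u,v$; $\;y$ times $t,x,y,u,v$; and $v$ times
$t,x,v$.

The two cases establish the first classification theorem.

\begin{theorem}[{\cite[Theorem 5.1]{BE}}]
\label{thm1}
Let $R \in \mathcal{O}(2,1)$ be nonzero. Then $M(R)$ has rank 14 if $R$ is, up
to a scalar, one of the identities
\begin{align*}
& L(XY) = L(X)Y + XL(Y), && L(XY) = L(X)Y, && L(XY) = XL(Y), \\
& L(XY) = 0, && L(X)Y = 0, && XL(Y) = 0,
\end{align*}
and rank 17 otherwise.
\end{theorem}


\section{Degree 2, multiplicity 2}

We name the coefficients as in \cite{BE}:
\[
P = at^2 + t(bx+dy) + Q(x,y), \qquad Q(x,y) = cx^2 + exy + fy^2 .
\]
Passing to the opposite exchanges $b \leftrightarrow d$ and
$c \leftrightarrow f$. There are three cases, according as $P$ has degree 2, 1
or 0 in $t$.

\subsection{Case 1: $a = 1$}

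We apply Lemma \ref{elim} to $G = U_2$, which is monic in $u$, and
$F = U_1 - cU_2 = Ku + N$, so that $(\xi,\eta) = (\beta + c\alpha, \alpha)$.
Here
\[
K = bt + ez - c(bx+dy), \qquad N = t^2 + dtz + fz^2 - cQ(x,y).
\]
\begin{itemize}
\item
If $b = 0$ then $K$ is free of $t$ and does not divide $N$. Hence a nonzero pair
$(\alpha,\beta)$ exists only for $K = 0$, that is, $e = cd = 0$. In that event
$H$ ranges over $S_1N$.
\item
If $b \ne 0$, write $K = b(t-m)$. A nonzero pair exists exactly when
$N = (t-m)(t-n)$, where necessarily $n = -dz-m$. In that event $H$ ranges over
the scalar multiples of the cubic
\[
H_u = (t-m)\,P(n-t,\,bx,\,by),
\]
which is monic in $t$.
\end{itemize}
Remark \ref{opposite} gives the corresponding statements for the right side,
with forms which we call $N'$ and $H_v$. On both sides a nonzero pair has a
nonzero value. Therefore $\nu$ is the dimension of the space of cubics $H$ which
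occur on both sides.

\subsubsection{Subcase $b = d = 0$}
\label{diagonal}

For $\nu > 0$ we need $e = 0$, and then
\[
N = t^2 - c^2x^2 - cfy^2 + fz^2, \qquad N' = t^2 + cx^2 - cfy^2 - f^2z^2 .
\]
If $c,f \in \{0,-1\}$ then $N = N'$ and $\nu = 4$. Otherwise $N - N'$ is nonzero
and free of $t$, while $N$ is monic in $t$. Then $N$ and $N'$ are coprime, and
$\nu = 0$.

\subsubsection{Subcase $b \ne 0$, $d = 0$, and its opposite}

The right side requires $e = f = 0$. Then $N' = P = t^2 + btx + cx^2$ and
$N = t^2 - c^2x^2$, with $m = cx$ and $n = -cx$. Factor
$P = (t-\lambda x)(t-\mu x)$ over an algebraic closure of $\FF$. From
$b = -\lambda-\mu$ and $c = \lambda\mu$ we get
\[
H_u = (t-\lambda\mu x)(t-\lambda^2x)(t-\mu^2x).
\]
We have $\nu = 1$ if $P$ divides $H_u$, and $\nu = 0$ otherwise. Divisibility
holds if $\lambda$ or $\mu$ equals 1, that is, if $c = -b-1$. Suppose it holds
and neither equals 1. As $b \ne 0$ we may assume $\lambda \ne 0$. Then
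$\lambda \in \{\lambda\mu,\lambda^2,\mu^2\}$ forces $\lambda = \mu^2$; hence
$\mu \ne 0$, and likewise $\mu = \lambda^2$. So $\lambda,\mu$ are the primitive
cube roots of unity and $P = t^2+tx+x^2$, which does divide $H_u = t^3-x^3$.

\subsubsection{Subcase $bd \ne 0$}

We have $\nu = 1$ if $H_u$ and $H_v$ both exist and are equal, and $\nu = 0$
otherwise. Put $s = \frac{c}{b}(bx+dy)$, so that $m = s - \frac{e}{b}z$ and
$n = -s + (\frac{e}{b}-d)z$. The cubic $H_u$ exists when $mn = fz^2 - cQ(x,y)$.
Comparing powers of $z$, this says
\begin{equation}
\label{split}
s^2 = c\,Q(x,y), \qquad c\,(2e-bd) = 0, \qquad b^2f = e\,(bd-e).
\end{equation}

Suppose first that $(c,f) \ne (0,0)$; by symmetry, let $c \ne 0$. The last two
equations give $e = bd/2$ and $f = d^2/4$, and the coefficient of $y^2$ in the
first gives $c = b^2/4$. Thus $P = (t-\lambda x-\mu y)^2$, where
$\lambda = -b/2$ and $\mu = -d/2$ are nonzero. Every such $P$ satisfies
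\eqref{split}, as does its opposite. We have $s = \lambda^2x + \lambda\mu y$,
$m = \mu z + s$, $n = \mu z - s$, and
\[
H_u = (t - \lambda^2x - \lambda\mu y - \mu z)^3, \qquad
H_v = (t - \lambda x - \lambda\mu y - \mu^2z)^3 .
\]
These agree exactly when $\lambda = \mu = 1$.

Suppose next that $c = f = 0$. Then \eqref{split} and its opposite both say that
$e = 0$ or $e = bd$. For $e = 0$ we have $m = 0$, $n = -dz$, and
\begin{align*}
H_u &= t\,(t+dz)(t+dz-b^2x-bdy), \\
H_v &= t\,(t+bx)(t+bx-d^2z-bdy).
\end{align*}
These differ, since $t+dz$ divides only the first. For $e = bd$ we have
$P = (t+bx)(t+dy)$, $m = -dz$, $n = 0$, and
\[
H_u = (t-b^2x)(t-bdy)(t+dz), \qquad H_v = (t+bx)(t-bdy)(t-d^2z).
\]
These agree exactly when $b = d = -1$. We have proved:

\begin{proposition}
\label{prop1}
Let $a = 1$. The nullity is 4 for $t^2+cx^2+fy^2$ with $c,f \in \{0,-1\}$. It is
1 for the symbols
\[
t^2+tx+x^2, \quad t^2+btx-(b{+}1)x^2 \;\; (b \ne 0), \quad
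(t-x-y)^2, \quad (t-x)(t-y)
\]
and their opposites, and 0 otherwise.
\end{proposition}

\subsection{Case 2: $a = 0$ and $(b,d) \ne (0,0)$}

By symmetry and scaling we take $b = 1$. The leading coefficients of $U_1$ and
$U_2$ lie in $\FF[t,z]$ and $\FF[x,y]$ respectively, so they are coprime;
similarly for $V_1$ and $V_2$. We apply Lemma \ref{elim}(ii) to $G = U_1$ and
$F = U_2 = (x+dy)u + Q(x,y)$. A nonzero pair $(\alpha,\beta)$ exists exactly
when $x+dy$ divides $cQ(x,y)$. Up to a scalar it is unique, with the value
\[
H_u = (x+dy)\,P\Big(t,\,-\frac{Q(x,y)}{x+dy},\,z\Big).
\]

\subsubsection{Subcase $d = e = f = 0$}

Here $P = x(t+cx)$, the pair exists, and $H_u = -cx^2(t-c^2x)$. On the right we
apply Lemma \ref{elim}(i) to $F = V_1 = P$ and $G = V_2 = y(v+cy)$: the values
are the elements of $S_1P$, each taken once. So $\nu = 1$ if $P$ divides $H_u$,
which means $c \in \{0,-1\}$, and $\nu = 0$ otherwise.

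\subsubsection{Subcase $(d,e,f) \ne (0,0,0)$}

Now $V_1$ involves $v$, and Lemma \ref{elim}(ii) applies to $G = V_1$ and
$F = V_2$. A nonzero pair $(\gamma,\delta)$ exists exactly when $y+dz$ divides
$fQ(y,z)$. Up to a scalar it is unique, with the value
\[
H_v = (y+dz)\,P\Big(t,\,x,\,-\frac{Q(y,z)}{y+dz}\Big).
\]
The coefficients of $t$ in $H_u$ and $H_v$ are the nonzero forms
\[
dz(x+dy) - Q(x,y), \qquad x(y+dz) - dQ(y,z).
\]
Hence $\nu = 1$ if both pairs exist and $H_u$, $H_v$ are proportional, and
$\nu = 0$ otherwise. If they are proportional, the terms in $x^2$ in the last
display give $c = 0$, and then the terms in $y^2$ give $f = 0$. For $c = f = 0$
both pairs exist, and
\begin{align*}
H_u &= -e\,txy + d\,txz + d^2\,tyz - e^2xyz, \\
H_v &= txy + d\,txz - de\,tyz - e^2xyz .
\end{align*}
Since $(d,e) \ne (0,0)$, the terms in $txz$ and $xyz$ show that the ratio can
only be 1. Equality holds exactly when $e = -1$ and $d \in \{0,1\}$. We have
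proved:

\begin{proposition}
\label{prop2}
Let $a = 0$ and $(b,d) \ne (0,0)$. The nullity is 1 for the symbols
\[
tx, \qquad x(t-x), \qquad x(t-y), \qquad tx+ty-xy
\]
and their opposites, and 0 otherwise.
\end{proposition}

\subsection{Case 3: $a = b = d = 0$}
\label{tfree}

If $P = y^2$ then \eqref{rel} reads
$(\alpha-\delta)z^2 + \beta y^2 = \gamma v^2$. No cubic monomial is divisible by
two of $y^2,z^2,v^2$. So the relations are given by $\beta = \gamma = 0$ and
$\alpha = \delta \in S_1$, and $\nu = 4$. The symbol $x^2$ is the opposite one.

For any other $P = Q(x,y)$, the form $U_1$ involves $u$ and the form $V_1$
involves $v$. Leading coefficients are coprime as in Case 2, so Lemma
\ref{elim}(i) reduces \eqref{rel} to
\[
\alpha = \gamma = 0, \qquad
\beta\,Q(x,y) = \delta\,Q(y,z), \qquad \beta,\delta \in S_1 .
\]
A nonzero solution requires $Q(x,y)$ and $Q(y,z)$ to have a common irreducible
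factor. This can only be $y$, so $c = f = 0$. For $P = xy$ the equation is
$\beta x = \delta z$, whose solutions form a line. We have proved:

\begin{proposition}
\label{prop3}
Let $a = b = d = 0$. The nullity is 4 for $x^2$ and $y^2$, it is 1 for $xy$, and
it is 0 otherwise.
\end{proposition}

Corollary \ref{rank} turns Propositions \ref{prop1}, \ref{prop2} and \ref{prop3}
into the main theorem. The names of the identities are those of \cite{BE}.

\begin{theorem}[{\cite[Theorem 6.12]{BE}}]
\label{thm2}
Let $R \in \mathcal{O}(2,2)$ be nonzero. Up to scalars, $M(R)$ has rank 16
exactly for the symbols
\[
t^2-x^2-y^2, \qquad t^2-x^2, \qquad t^2-y^2, \qquad t^2, \qquad x^2, \qquad y^2,
\]
that is, for the six identities of Theorem \ref{thm1} with $L^2$ in place of
$L$. It has rank 19 exactly for the following identities, where $b,d \ne 0$:
{\small
\[
\begin{array}{@{}lll@{}}
\text{Name} & \text{Symbol} & \text{Identity} \\ \midrule
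A \text{ (left)} & t^2+tx+x^2 & L^2(XY) + L(L(X)Y) + L^2(X)Y = 0 \\[2pt]
A \text{ (right)} & t^2+ty+y^2 & L^2(XY) + L(XL(Y)) + XL^2(Y) = 0 \\[2pt]
B \text{ (left)} & t^2+btx-(b{+}1)x^2 & L^2(XY) + bL(L(X)Y) = (b{+}1)L^2(X)Y \\[2pt]
B \text{ (right)} & t^2+dty-(d{+}1)y^2 & L^2(XY) + dL(XL(Y)) = (d{+}1)XL^2(Y) \\[2pt]
C & (t-x-y)^2 & L^2(XY) + L^2(X)Y + XL^2(Y) \\
& & \quad = 2\big[ L(L(X)Y) + L(XL(Y)) - L(X)L(Y) \big] \\[2pt]
\text{Nijenhuis} & (t-x)(t-y) & L^2(XY) + L(X)L(Y) = L(L(X)Y) + L(XL(Y)) \\[2pt]
\text{Rota--Baxter} & tx+ty-xy & L(L(X)Y) + L(XL(Y)) = L(X)L(Y) \\[2pt]
\text{Left average} & x(t-y) & L(L(X)Y) = L(X)L(Y) \\[2pt]
\text{Right average} & y(t-x) & L(XL(Y)) = L(X)L(Y) \\[2pt]
P_1 & x(t-x) & L(L(X)Y) = L^2(X)Y \\[2pt]
P_2 & tx & L(L(X)Y) = 0 \\[2pt]
P_3 & y(t-y) & L(XL(Y)) = XL^2(Y) \\[2pt]
P_4 & ty & L(XL(Y)) = 0 \\[2pt]
P_5 & xy & L(X)L(Y) = 0
\end{array}
\]
}%
For every other $R$ the rank is 20.
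\end{theorem}

\begin{remark}
So far the characteristic has mattered only in the division by 2 after
\eqref{split}. Hence Theorem \ref{thm1} holds over every field, and Theorem
\ref{thm2} over every field of characteristic other than 2.
\end{remark}


\section{Degree 2, higher multiplicity}

Equation \eqref{rel} can be solved just as quickly when $P$ has degree
$q \ge 3$. Let $a$ and $c$ be the coefficients of $t^q$ and $x^q$ in $P$.

\subsection{Case 1: $P = at^q + Q(x,y)$}

For $a = 0$ we argue as in \S\ref{tfree}, since the proof of Lemma
\ref{elim}(i) works in every degree greater than 1. The symbols $x^q$ and $y^q$
have nullity 4. For any other $Q$, a nonzero relation would make $y^{q-1}$ a
common factor of $Q(x,y)$ and $Q(y,z)$. Then $(xy)^{q-1}$ would divide $Q$,
which is impossible as $2q-2 > q$.

For $a = 1$, the coefficients of $ut^q$ and $u^{q+1}$ in \eqref{rel} show that
$\alpha,\beta \in S_1$. If $Q$ contains $x^jy^{q-j}$ with $0 < j < q$, the
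coefficient of $u^j$ gives $\alpha = 0$. Hence $\beta = 0$, and by symmetry
$\gamma = \delta = 0$. Otherwise $Q = cx^q + fy^q$, and the left side lies in
$S$ exactly when $\beta = -c\alpha$. The argument of \S\ref{diagonal}, with
$q$-th powers of the variables in place of squares, gives $\nu = 4$ for
$c,f \in \{0,-1\}$ and $\nu = 0$ otherwise.

\subsection{Case 2: all other $P$}

By symmetry we may assume that $P$ contains a monomial $t^ix^jy^k$ with
$i,j \ge 1$. For $r = 1,2$ let $U_r^\circ \ne 0$ be the sum of the terms of
$U_r$ which involve both $u$ and another variable. Given a relation, let
$\ell_1$ be the part of $\alpha$ in $x,y$, and $\ell_2$ the part of $\beta$ in
$t,z$. The terms of \eqref{rel} which involve $u$, at least one of $t,z$, and at
least one of $x,y$ give
\[
\ell_1 U_1^\circ + \ell_2 U_2^\circ = 0 .
\]
If one $\ell_r$ is nonzero then both are, and the degrees in $t,z$ and in $x,y$
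give $i+k = j+k = 1$, contrary to $q \ge 3$. So $\ell_1 = \ell_2 = 0$. Now
$\alpha U_1 \in \FF[u,t,z]$ and $\beta U_2 \in \FF[u,x,y]$ have a sum free of
$u$, so for some $\kappa \in \FF$,
\[
\alpha U_1 = \kappa u^{q+1} + H_1(t,z), \qquad
\beta U_2 = -\kappa u^{q+1} + H_2(x,y).
\]
If $\kappa = 0$ then $\alpha = \beta = 0$. Then also $\gamma = \delta = 0$, for
otherwise $V_1$ and $V_2$ would share the factor $v^{q-1}$ and $(ty)^{q-1}$
would divide $P$. Hence $\nu \le 1$.

Suppose $\kappa \ne 0$. Then $ac \ne 0$, and we scale so that $a = \kappa = 1$.
We have $\alpha = (u-w_1)/c$ and $\beta = w_2 - u$ for linear forms $w_1(t,z)$
and $w_2(x,y)$. Substituting $u = w_r$ gives $H_1 = -w_1^{q+1}$ and
$H_2 = w_2^{q+1}$. Therefore
\[
P = c\,h\big(x,w_1(t,y)\big) = h\big(t,w_2(x,y)\big),
\qquad \text{where} \quad
h(u,w) = \frac{u^{q+1}-w^{q+1}}{u-w},
\]
and $w_1,w_2 \ne 0$ because $ac \ne 0$. Over an algebraic closure, $h$ has $q$
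distinct linear factors. So the linear factors of $P$ span a plane which has
both $x, w_1(t,y)$ and $t, w_2(x,y)$ as bases, and which is thus spanned by $t$
and $x$. Hence $w_2 = \zeta x$ with $\zeta \ne 0$, and $w_1$ is a multiple of
$t$; the coefficients of $x^q$ and $tx^{q-1}$ in $P$ show that $w_1 = t/\zeta$.

Setting $v = y = z = 0$ on the right side of \eqref{rel} shows that
$P = h(t,\zeta x)$ divides $H = (\zeta x)^{q+1} - (t/\zeta)^{q+1}$. Modulo $P$
we have $t^{q+1} \equiv (\zeta x)^{q+1}$, so
$H \equiv (\zeta^{q+1}-1)x^{q+1}$, and therefore $\zeta^{q+1} = 1$. Conversely,
if $\zeta^{q+1} = 1$ then $h(t,\zeta x)$ has the relation
\[
(t-\zeta u)\,U_1 + (u-\zeta x)\,U_2 = t^{q+1} - x^{q+1} = (t-\zeta x)\,V_1 .
\]
This completes the proof of our last result.

\begin{theorem}
\label{thm3}
Let $q \ge 3$ and let $R \in \mathcal{O}(2,q)$ be nonzero. Up to scalars, $M(R)$
has rank 16 exactly for the six identities of Theorem \ref{thm1} with $L^q$ in
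place of $L$. It has rank 19 exactly for the identities
\[
\sum_{j=0}^q \zeta^j L^{q-j}\big(L^j(X)Y\big) = 0, \qquad
\sum_{j=0}^q \zeta^j L^{q-j}\big(XL^j(Y)\big) = 0,
\]
where $\zeta \in \FF$ and $\zeta^{q+1} = 1$. For every other $R$ the rank is 20.
\end{theorem}

\begin{remark}
For $q = 3$ the values $\zeta = \pm 1, \pm\sqrt{-1}$ give the eight identities
of rank 19 which Bremner \cite{B3} found by computer.
\end{remark}


\begin{thebibliography}{9}

\bibitem{Bog}
\textsc{O. I. Bogoyavlenskij}:
General algebraic identities for the Nijenhuis and Haantjes tensors.
\emph{Izv. Math.} 68 (2004) 1129--1141.

\bibitem{B3}
\textsc{M. R. Bremner}:
Operator identities of multiplicity 3 for associative algebras.
arXiv:2507.23703.

\bibitem{BE}
\textsc{M. R. Bremner, H. A. Elgendy}:
A new classification of algebraic identities for linear operators on associative
algebras.
\emph{J. Algebra} 596 (2022) 177--199. arXiv:2109.04391.

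\bibitem{Freeman1972}
\textsc{J. M. Freeman}:
On the classification of operator identities.
\emph{Studies in Appl. Math.} 51 (1972) 73--84.

\bibitem{GaoGuo}
\textsc{X. Gao, L. Guo}:
Rota's Classification Problem, rewriting systems and Gr\"obner--Shirshov bases.
\emph{J. Algebra} 470 (2017) 219--253. arXiv:1601.04254.

\bibitem{GSZ}
\textsc{L. Guo, W. Y. Sit, R. Zhang}:
Differential type operators and Gr\"obner--Shirshov bases.
\emph{J. Symbolic Comput.} 52 (2013) 97--123. arXiv:1210.1815.

\bibitem{KS}
\textsc{Y. Kosmann-Schwarzbach}:
Beyond recursion operators.
arXiv:1712.08908.

\bibitem{Rota1995}
\textsc{G.-C. Rota}:
Baxter operators, an introduction.
In: \emph{Gian-Carlo Rota on Combinatorics}, Birkh\"auser, Boston, 1995,
504--512.

\bibitem{WZG}
\textsc{J. Wang, Z. Zhu, X. Gao}:
New operated polynomial identities and Gr\"obner--Shirshov bases.
arXiv:2203.02851.

\end{thebibliography}

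\end{document}
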